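# A short proof of the categorification of the double affine Hecke algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Khoroshkin and Makedonskyi showed that induction functors for Borel and Iwahori current superalgebras categorify the affine and double affine Hecke algebras, in all types except $G_2$. We give a short proof that is uniform in all types, including $G_2$. One exact sequence on $\mathbb P^1$ gives the duality between induction and coinduction, and also the Bernstein relation. An elementary rigidity lemma reduces invertibility and the braid relations to isomorphisms of objects, so no natural transformation has to be constructed in rank two.

## 1. Statement and previous work

The field $\Bbbk$ is algebraically closed of characteristic zero. We treat two cases together.

* *Finite case.* $\mathfrak b\supset\mathfrak h$ is a Borel subalgebra of a semisimple Lie algebra $\mathfrak g$, and $\Lambda=P$ is the weight lattice.
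* *Affine case.* $\mathfrak g$ is simple, $\mathfrak b\subset\mathfrak g[z]$ is the Iwahori subalgebra, and $\Lambda=P\oplus\mathbb Z\delta$, where $\delta$ records the $z$-degree. The extra simple root is $\alpha_0=\delta-\vartheta$, with coroot $-\vartheta^\vee$, where $\vartheta$ is the highest root.

Let $\alpha_i$ ($i\in I$) be the simple roots, $s_i$ the simple reflections, and $m_{ij}$ the order of $s_is_j$. Put $\mathfrak b[\xi]=\mathfrak b\oplus\mathfrak b\xi$ with $\xi$ odd.

A *module* is a $\mathfrak b[\xi]$-module, graded by weights in $\Lambda$ and by $\xi$-degree, that is a union of finite-dimensional submodules. Let $\mathsf D^+$ be the bounded below derived category of modules. It contains the bounded derived category $\mathsf D^b$ of finite-dimensional modules as a full subcategory. Let $\mathbf t$ raise the $\xi$-degree by one, and put
$$\langle1\rangle=\mathbf t[1],\qquad X^\lambda M=M\otimes\Bbbk_\lambda .$$
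The simple modules are the $\mathbf t^d\Bbbk_\lambda$. The Euler character is defined by $\chi(\mathbf t^d\Bbbk_\lambda)=(-t)^de^\lambda$.

Suppose $J\subset I$ generates a finite Weyl group $W_J$, and let $\mathfrak p_J\supset\mathfrak b$ be the parabolic subalgebra. A *$J$-module* is a module, in the same sense, over $\mathfrak p_J[\xi]$. Let $F_i$ be restriction from $\{i\}$-modules. Its left and right adjoints on derived categories, $L_i$ and $R_i$, are derived induction and coinduction. Put $D_i=F_iL_i$ and
$$T_i=\operatorname{cone}(\eta:\mathrm{Id}\to F_iL_i),\qquad T_i'=\operatorname{cone}(\varepsilon:F_iR_i\to \mathrm{Id})[-1].$$
These cones are formed on complexes, and §3 gives explicit models.

**Theorem.** *In every type, the functors $L_i,R_i,T_i,T'_i$ exist and preserve finite-dimensionality of cohomology. On $\mathsf D^b$ they satisfy the following.*

1. *$L_i\cong R_i\langle1\rangle$, and $F_i$ is spherical: the units and counits give isomorphisms $L_i\oplus R_i\to R_iF_iL_i$ and $L_iF_iR_i\to L_i\oplus R_i$.*
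2. *(Quadratic relation.) $T_iT_i'\cong T_i'T_i\cong \mathrm{Id}$, and there are triangles $\mathrm{Id}\to D_i\to T_i\to$ and $T_i'\to D_i\langle-1\rangle\to \mathrm{Id}\to$.*
3. *(Bernstein relations.) $T_iX^\mu\cong X^\mu T_i$ if $\langle\mu,\alpha_i^\vee\rangle=0$, and $T_iX^\mu\cong X^{\mu-\alpha_i}T_i'\langle1\rangle$ if $\langle\mu,\alpha_i^\vee\rangle=1$.*
4. *(Braid relations.) If $m_{ij}<\infty$, then $T_iT_j\cdots\cong T_jT_i\cdots$, with $m_{ij}$ factors on each side.*
5. *On characters, $X^\mu$, $\langle1\rangle$ and $T_i$ act as $e^\mu$, $t$ and $ts_i+\frac{1-t}{1-e^{\alpha_i}}(s_i-1)$.*

*Parts 2–4 also hold on $\mathsf D^+$. In the affine case, parts 2–5 also hold on the derived category of convergent complexes (§7).*

The remaining relations of the double affine Hecke algebra are immediate. We have $X^\lambda X^\mu=X^{\lambda+\mu}$, and $\langle1\rangle$ and $\mathbf q=X^\delta$ are central. The diagram automorphisms $\pi\in\Omega$ satisfy $\pi T_i\pi^{-1}\cong T_{\pi(i)}$ and $\pi X^\mu\pi^{-1}\cong X^{\pi\mu}$ by transport of structure. For $\Omega$ to act one allows $z$-degrees in $|P/Q|^{-1}\mathbb Z$, where $Q$ is the root lattice. This changes nothing below.

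### Previous work

Outside type $G_2$, this is the main categorification theorem of Kato, Khoroshkin and Makedonskyi [KKM, Theorems A, B, 3.1 and 5.3]. A few displays there have misprinted shifts; ours follow [KKM, §2.3]. Their proof computes derived induction on all indecomposables in rank one and presents super Demazure modules by generators and relations. It then compares the two sides of the braid relation with BGG-type complexes of functors, separately for $A_2$ and $B_2$. Related functors are studied in [AMS].

There is a parallel theory for coherent sheaves on Springer resolutions. Riche [Ri] constructed the affine braid group action outside type $G_2$. Bezrukavnikov and Riche [BR] gave a uniform proof using Fourier–Mukai kernels, and Virk [Vi] gave a construction using mixed Hodge modules. To deduce the theorem from these, one would still need a Koszul duality, an identification of the functors, and an extension to the Iwahori algebra; see [KKM, §0.3].

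### What is new

The new steps are the rigidity lemma (§4) and the derivation of both $L_i\cong R_i\langle1\rangle$ and part 3 from one exact sequence (§3). They remove the Demazure modules, the BGG complexes and the case distinctions of [KKM], and they need no kernels or Koszul duality. Type $G_2$ needs no extra work.

Beyond standard homological algebra and Lie theory, the proof uses only the cohomology of line bundles on $\mathbb P^1$ and Serre's global generation theorem. No result of [KKM] or [BR] is used.

Several ideas are borrowed, and are proved here in the form needed. The even–odd factorization of coinduction and the use of tensor identities come from [KKM]. The sequence (3.2) is a form of Beilinson's resolution of the diagonal [Bei]. The passage from sphericity to $T'TM\cong M$ is as in [Ku, §2]. The orthogonality argument in §6 is the mutation argument for dominant line bundles of [Bez] and [BR, §1]; see also [MR, §3].

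## 2. Coinduction

Fix $J$ with $W_J$ finite. Let $\mathfrak p_J=\mathfrak l\ltimes\mathfrak u$ be the Levi decomposition, and put
$$\mathfrak r=\mathfrak u\oplus\mathfrak p_J\xi,\qquad \mathfrak q=\mathfrak b\oplus\mathfrak p_J\xi .$$
Let $G$ be the connected reductive group with character lattice $\Lambda$ and simple roots and coroots $\alpha_j,\alpha_j^\vee$ ($j\in J$). Let $H\subset B$ be its maximal torus and positive Borel subgroup. A $J$-module is a rational $G$-module with a compatible action of $\mathfrak r$, graded and locally finite as above. A $\mathfrak q$-module is the same with $B$ in place of $G$.

The restrictions along $\mathfrak b[\xi]\subset\mathfrak q\subset\mathfrak p_J[\xi]$ have right adjoints
$$OM=\operatorname{Hom}_{U(\mathfrak b[\xi])}(U(\mathfrak q),M),$$
$$\Gamma N=\{f:G\to N\text{ regular}\mid f(gb)=b^{-1}f(g)\}=H^0(G/B,\mathcal LN).$$
Here $\mathcal LN$ is the associated bundle [Ja, I.5]. The group $G$ acts on $\Gamma N$ by left translation, and $x\in\mathfrak r$ acts by $(xf)(g)=(\operatorname{Ad}(g^{-1})x)f(g)$. Both counits are evaluation at $1$.

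Both functors preserve finite-dimensionality and directed unions. By PBW, $U(\mathfrak q)$ is free of finite rank over $U(\mathfrak b[\xi])$, so $O$ is exact and $OM\to M$ is onto.

For a finite-dimensional $J$-module $V$, the maps adjoint to $1\otimes(\text{counit})$ are isomorphisms
$$V\otimes OM\cong O(V\otimes M),\qquad V\otimes\Gamma N\cong\Gamma(V\otimes N),\tag{2.1}$$
because $V\otimes-$ has the adjoint $V^*\otimes-$. They are natural, compatible with counits, and associative in $V$. The second sends $v\otimes f$ to $g\mapsto g^{-1}v\otimes f(g)$. The first holds for every $\mathfrak q$-module $V$, so $O$ commutes with $X^\lambda$.

**Lemma 1.** *Every finite-dimensional module $M$ is a quotient of some $V\otimes\Bbbk_\lambda$, with $V$ a finite-dimensional $J$-module and $\lambda$ a $J$-dominant weight. In particular, $M$ is a subquotient of a finite-dimensional $J$-module.*

*Proof.* Let $\lambda$ be a large multiple of the sum of the positive roots of $G$. Then $\mathcal L\Bbbk_{-\lambda}$ is a large power of an ample line bundle. By Serre's theorem, $\mathcal L(X^{-\lambda}OM)$ is globally generated. Hence $V=\Gamma(X^{-\lambda}OM)$ surjects onto $X^{-\lambda}M$. For the last claim, embed $\Bbbk_\lambda$ in the irreducible $G$-module of highest weight $\lambda$, with $\mathfrak r$ acting by zero. ∎

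## 3. Rank one

Let $J=\{i\}$ and drop the index $i$. Then $G/B=\mathbb P^1$ and $\mathcal L\Bbbk_\lambda=\mathcal O(-\langle\lambda,\alpha^\vee\rangle)$.

**A functorial resolution.** Let $K^0=\Bbbk[B/H]=\Bbbk[x]$ and $K^1=K^0/\Bbbk\cong X^{-\alpha}K^0$, with $\mathfrak r$ acting by zero. Then $N\to\widetilde N:=N\otimes[K^0\to K^1]$ is a resolution. Since $G/H$ is affine, $H^1(\mathcal L(N\otimes K^p))=0$ for all $N$. So $\widetilde\Gamma N:=\Gamma\widetilde N$ is the derived functor of $\Gamma$, and
$$R=\widetilde\Gamma O$$
is a two-term complex of exact functors.

**The odd step.** Let $y\in\mathfrak p_J\xi$ be the root vector of weight $-\alpha$. Then $1,y$ is a basis of $U(\mathfrak q)$ over $U(\mathfrak b[\xi])$, so the kernel of $OM\to M$ is $X^\alpha\mathbf t^{-1}M$. After a twist we obtain
$$0\to M\xrightarrow{\ \iota\ }OX^{-\alpha}\mathbf tM\to X^{-\alpha}\mathbf tM\to0.\tag{3.1}$$
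Since $(y\varphi)(1)=\pm\varphi(y)$, the element $y$ maps $\iota M$ bijectively onto the quotient. Thus the middle term is $U(\mathfrak q)\otimes_{U(\mathfrak b[\xi])}M$, and $\iota$ is the unit of the left adjunction.

**The even step.** Fix $\mu\in\Lambda$ with $\langle\mu,\alpha^\vee\rangle=1$. Such a weight exists, since $\alpha^\vee$ is conjugate to a simple coroot of $\mathfrak g$. Take the two-dimensional $G$-module with basis $v_+,v_-$ of weights $\mu,\mu-\alpha$, and let $\sigma(g)$ be the coefficient of $v_-$ in $gv_+$. Then
$$\sigma(b'gb)=(\mu-\alpha)(b')\,\sigma(g)\,\mu(b)\qquad(b,b'\in B),$$
and $\sigma$ is a section of $\mathcal O(1)$ with a simple zero at the base point. For a complex $N$ of $\mathfrak q$-modules, we therefore have an exact sequence
$$0\to\widetilde\Gamma(X^\alpha N)\xrightarrow{\ \sigma\ }X^{\mu-\alpha}\widetilde\Gamma(X^{\alpha-\mu}N)\xrightarrow{\ f\mapsto f(1)\ }\widetilde N\to0.\tag{3.2}$$
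Surjectivity follows from the vanishing of $H^1$ above. The maps are $\mathfrak r$-linear because $\mathfrak r$ acts pointwise.

Let $U,U'$ be complexes of $J$-modules. Since $H^*(\mathcal O)=\Bbbk$ and $H^*(\mathcal O(-1))=0$, we have $\widetilde\Gamma U\cong U$ and $\widetilde\Gamma(X^{\alpha-\mu}U)\cong0$. By adjunction, in the derived categories,
$$\operatorname{Hom}_{\mathfrak q}(U',U)=\operatorname{Hom}_J(U',U),\qquad \operatorname{Hom}_{\mathfrak q}(X^{\mu-\alpha}U',U)=0 .$$
Apply $\operatorname{Hom}_{\mathfrak q}(-,U)$ to (3.2). The middle term contributes nothing. So the connecting map $\partial:N\to\widetilde\Gamma(X^\alpha N)[1]$ induces
$$\operatorname{Hom}_J(\widetilde\Gamma(X^\alpha N)[1],U)\cong\operatorname{Hom}_{\mathfrak q}(N,U).$$
That is, $\partial$ is the unit of a left adjunction.

**Combining the steps.** Take $N=OX^{-\alpha}\mathbf tM$. Composing the two left adjoints gives
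$$L=R\langle1\rangle,\qquad \eta=\partial\circ\iota .$$
This also gives the triangles in part 2.

The counit $RM\to\widetilde M$ is onto, so $T'M=\ker(RM\to\widetilde M)$. Pull (3.2) back along $\iota$. By (3.1), the result is
$$0\to\mathbf tRM\to X^{\mu-\alpha}\,\mathbf t\,T'X^{-\mu}M\to\widetilde M\to0.\tag{3.3}$$
This is a natural exact sequence of complexes with connecting map $\partial\iota=\eta$. It identifies the cone of $\eta$:
$$T=X^{\mu-\alpha}T'X^{-\mu}\langle1\rangle.\tag{3.4}$$

Thus $T'$ and $T$ are two-term complexes of exact functors that preserve directed unions. They inherit the tensor identities (2.1), and (3.3) is compatible with these identities. If $\langle\nu,\alpha^\vee\rangle=0$, then $\Bbbk_\nu$ is a $J$-module, so $TX^\nu\cong X^\nu T$. Together with (3.4), this proves **part 3**.

**Simple modules.** As a graded $B$-module, $O\Bbbk_\lambda=\Bbbk_\lambda\oplus\mathbf t^{-1}\Bbbk_{\lambda+\alpha}$. Hence, as graded $G$-modules,
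$$H^p(R\Bbbk_\lambda)=H^p(\mathcal L\Bbbk_\lambda)\oplus\mathbf t^{-1}H^p(\mathcal L\Bbbk_{\lambda+\alpha}).\tag{3.5}$$
Put $n=\langle\lambda,\alpha^\vee\rangle$. The weights of $H^*(\mathcal L\Bbbk_\lambda)$, each occurring once, are

* $\lambda,\lambda+\alpha,\dots,s\lambda$, in degree $0$, if $n\le0$;
* $\lambda-\alpha,\dots,s\lambda+\alpha$, in degree $1$, if $n\ge1$ (there are none if $n=1$).

In particular, all four functors preserve finite-dimensionality. In both cases the Euler character is $(e^\lambda-e^{s\lambda+\alpha})/(1-e^\alpha)$. Therefore
$$\chi(T\Bbbk_\lambda)=t\chi(R\Bbbk_\lambda)-e^\lambda=te^{s\lambda}+(1-t)\frac{e^{s\lambda}-e^\lambda}{1-e^\alpha},$$
which proves **part 5**.

**Lemma 2.**

(a) *The weights of $H^*(T\Bbbk_\lambda)$ and $H^*(T'\Bbbk_\lambda)$ lie on the $\alpha$-string from $\lambda$ to $s\lambda$.*

(b) *If $n>0$, then $L\Bbbk_\lambda$ and $T\Bbbk_\lambda$ are modules. There is a surjection $T\Bbbk_\lambda\to\Bbbk_{s\lambda}$ whose kernel has weights strictly between $\lambda$ and $s\lambda$.*

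(c) *If $n=0$, then $T\Bbbk_\lambda\cong\Bbbk_\lambda\langle1\rangle$.*

*Proof.* Part (a) is read off from (3.5).

If $n>0$, then (3.5) shows that $L\Bbbk_\lambda$ is a module in which $\lambda$ and $s\lambda$ occur once, in $\xi$-degree zero. The unit is nonzero because $L\Bbbk_\lambda\neq0$. So $T\Bbbk_\lambda=L\Bbbk_\lambda/\Bbbk_\lambda$, and we project onto the lowest weight space.

If $n=0$, then $L\Bbbk_\lambda$ has cohomology $\Bbbk_\lambda$ in degree $0$ and $\mathbf t\Bbbk_\lambda$ in degree $-1$. The unit is split injective because $\Bbbk_\lambda$ is a $J$-module. ∎

## 4. The rigidity lemma

**Lemma 3.** *Let $W_J$ be finite, and let $\Phi$ be a composition of functors $T_j,T_j'$ with $j\in J$. Assume that $\Phi\Bbbk_\lambda\cong\Bbbk_\lambda$ for every $J$-dominant $\lambda$. Assume also that $\Phi$ either sends finite-dimensional modules to modules, or is an equivalence of $\mathsf D^b$. Then $\Phi\cong\mathrm{Id}$ as a triangulated functor on $\mathsf D^+$.*

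*Proof.* Let $U,V$ denote finite-dimensional $J$-modules. By §3, $\Phi$ is a bounded complex of exact functors that preserve directed unions. It has natural associative isomorphisms $\Phi(V\otimes M)\cong V\otimes\Phi M$.

*Step 1: $\Phi$ sends finite-dimensional modules to modules.* We may assume that $\Phi$ is an equivalence. An object $C\in\mathsf D^b$ has no cohomology in negative degrees if and only if
$$\operatorname{Hom}(V\otimes\Bbbk_\lambda,C[p])=0\quad\text{for all }p<0,\text{ all }V,\text{ and all $J$-dominant }\lambda .$$
To see this, apply Lemma 1 to the lowest cohomology of $C$. Since $\Phi$ fixes each $V\otimes\Bbbk_\lambda$, it maps $\mathsf D^{\ge0}$ onto itself. By orthogonality it also preserves $\mathsf D^{\le0}$.

So $\phi=H^0\Phi$ is exact on finite-dimensional modules. Fix an isomorphism $\phi\Bbbk\cong\Bbbk$. The tensor identity gives isomorphisms $\theta_V:\phi V\to V$, natural for maps of $J$-modules.

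*Step 2: $\theta_V(\phi N)=N$ for every $\mathfrak b[\xi]$-submodule $N\subset V$.* Write $N'=\theta_V(\phi N)$. Exactness and naturality give the first of the following rules, and associativity gives the second:
$$u(N)'=u(N')\ \text{ for a map $u$ of $J$-modules},\qquad (U\otimes N)'=U\otimes N'.$$

Suppose first that $N=\ell$ is a line. It is a highest weight line, so its weight $\lambda$ is $J$-dominant and $\ell'\cong\phi\ell\cong\ell$. By the first rule, $\ell'$ lies in the $J$-submodule generated by $\ell$. By PBW, the $\lambda$-weight space of that submodule is $\ell$. Hence $\ell'=\ell$.

By Lemma 1, a general $N\ne0$ is the image of a map $U\otimes\Bbbk_\lambda\to V$. This map corresponds to a one-dimensional submodule $\ell\subset U^*\otimes V$. Then $N=u(U\otimes\ell)$, where $u:U\otimes U^*\otimes V\to V$ is contraction. The two rules give $N'=u(U\otimes\ell')=N$.

*Step 3: $\phi\cong\mathrm{Id}$.* By Lemma 1, a finite-dimensional module can be written as $M=N/N_0$ with $N_0\subset N\subset V$. By Step 2, $\theta_V$ induces an isomorphism $\theta_M:\phi M\to M$.

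Let $f:M_1\to M_2$, where $M_a$ is presented as a quotient of $N_a\subset V_a$. Put
$$N=\{(x_1,x_2)\in N_1\oplus N_2\mid f(\bar x_1)=\bar x_2\}\subset V_1\oplus V_2 .$$
The maps $p_a:N\to M_a$ commute with $\theta$, because they are induced by projections of $J$-modules. Since $p_1$ is onto and $fp_1=p_2$, the map $f$ also commutes with $\theta$. Taking $f=\mathrm{id}$ shows that $\theta_M$ is independent of the presentation.

*Step 4: complexes.* Passing to directed unions, we get $H^0\Phi\cong\mathrm{Id}$ and $H^p\Phi=0$ for $p\ne0$ on all modules. Thus
$$\Phi\longleftarrow\tau_{\le0}\Phi\longrightarrow H^0\Phi\cong\mathrm{Id}\tag{4.1}$$
are quasi-isomorphisms of bounded complexes of functors. Apply them termwise to a complex and totalize. ∎

## 5. Sphericity and invertibility

Return to $J=\{i\}$, and work with bounded complexes of finite-dimensional modules. Let $\zeta:\mathrm{Id}\to RF$ be the unit. By (3.5) there is a triangle $\Bbbk\xrightarrow{\zeta}R\Bbbk\to\Bbbk\langle-1\rangle\to$. Tensor it with $LM$. Using (2.1) and $L=R\langle1\rangle$, we obtain a natural triangle
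$$LM\xrightarrow{\ \zeta\ }RFLM\xrightarrow{\ p\ }RM\to.\tag{5.1}$$
We claim that the endomorphism $c=p\circ R\eta$ of $R$ is a nonzero scalar.

*It is a scalar.* The space $\operatorname{Hom}(\Bbbk,R\Bbbk)$ is spanned by $\zeta_\Bbbk$, so $c_\Bbbk\zeta_\Bbbk=a\zeta_\Bbbk$ for some $a\in\Bbbk$. Both $c$ and $\zeta$ commute with the tensor identities. Hence $c_{FU}\zeta_U=a\zeta_U$ for every complex $U$ of $J$-modules. Now $R\varepsilon_M\circ\zeta_{RM}=\mathrm{id}$, so naturality gives
$$c_M=c_M\circ R\varepsilon_M\circ\zeta_{RM}=R\varepsilon_M\circ c_{FRM}\circ\zeta_{RM}=a .$$

*It is nonzero.* Take $M=\Bbbk_\mu$ with $\langle\mu,\alpha^\vee\rangle=1$. By Lemma 2(b), $LM$ is a nonzero module and $TM=\Bbbk_{\mu-\alpha}$. The first fact shows that $H^1(p)$ is onto $H^1(RM)\neq0$. The second fact and (3.5) give $H^1(RTM)=0$, so $H^1(R\eta)$ is onto. Hence $a\ne0$.

Thus $R\eta$ splits (5.1), and $(\zeta,R\eta):L\oplus R\to RFL$ is an isomorphism. Linear duality commutes with $F$, so it exchanges $L$ with $R$ and units with counits. This gives the other isomorphism and completes **part 1**.

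Apply $R$ to the triangle $M\xrightarrow{\eta}FLM\xrightarrow{\kappa}TM\to$. The splitting shows that $\beta=R\kappa\circ\zeta:LM\to RTM$ is an isomorphism. Since $\varepsilon_{TM}\circ F\beta=\kappa$, the maps $\varepsilon_{TM}$ and $\kappa$ have isomorphic cones. That is, $T'TM\cong M$ for each object $M$.

Lemma 3 now gives $T'T\cong\mathrm{Id}$. So $T'$ has a right inverse, and by (3.4) so does $T$. Therefore $T$ is an equivalence with inverse $T'$. This completes **part 2**.

## 6. The braid relations

Let $J=\{i,j\}$ with $m_{ij}<\infty$, and let $\lambda$ be $J$-dominant. Put
$$\Sigma=(\lambda+\mathbb Z\alpha_i+\mathbb Z\alpha_j)\cap\bigl(\operatorname{conv}(W_J\lambda)\smallsetminus W_J\lambda\bigr).$$
Let $\mathsf D_\Sigma\subset\mathsf D^b$ consist of the complexes whose cohomology has all its weights in $\Sigma$. A polytope with its vertices removed is convex. So, by Lemma 2(a), $T_i^{\pm1}$ and $T_j^{\pm1}$ preserve $\mathsf D_\Sigma$. Hence they also preserve its left orthogonal ${}^\perp\mathsf D_\Sigma$.

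Say that $E$ *approximates* $C$ if $E\in{}^\perp\mathsf D_\Sigma$ and there is a map $E\to C$ with cone in $\mathsf D_\Sigma$. Such an $E$ represents $\operatorname{Hom}(-,C)$ on ${}^\perp\mathsf D_\Sigma$, so it is unique up to isomorphism.

*The module $\Bbbk_\lambda$ approximates itself.* For a module $M$, let $M_{\ge\lambda}$ be the submodule spanned by the weight spaces of weight at least $\lambda$ in the dominance order. This is an exact functor. By naturality, every morphism $\Bbbk_\lambda\to C$ in $\mathsf D^b$ factors through $C_{\ge\lambda}$. If $C\in\mathsf D_\Sigma$, then $C_{\ge\lambda}$ is acyclic, because all weights in $\Sigma$ are less than $\lambda$.

Next, parts (b) and (c) of Lemma 2 give the following.

> $(*)$ Suppose $E$ approximates $\Bbbk_\nu$, where $\nu\in W_J\lambda$, and let $k\in J$. Then $T_kE$ approximates $\Bbbk_{s_k\nu}$ if $\langle\nu,\alpha_k^\vee\rangle>0$, and $\Bbbk_\nu\langle1\rangle$ if $\langle\nu,\alpha_k^\vee\rangle=0$.

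Start from $\Bbbk_\lambda$ and apply $(*)$ along a reduced word for the longest element $w$ of $W_J$. The pairings that occur are $\langle\lambda,\gamma^\vee\rangle\ge0$, where $\gamma$ runs once through the positive roots of $W_J$. The number $d$ of zero pairings is therefore independent of the word. So both $(T_iT_j\cdots)\Bbbk_\lambda$ and $(T_jT_i\cdots)\Bbbk_\lambda$ approximate $\Bbbk_{w\lambda}\langle d\rangle$, and they are isomorphic.

Thus the equivalence $\Phi=(T_jT_i\cdots)^{-1}(T_iT_j\cdots)$ fixes every $\Bbbk_\lambda$ with $\lambda$ $J$-dominant. By Lemma 3, $\Phi\cong\mathrm{Id}$. This proves **part 4**.

## 7. Convergent complexes

In the affine case, [KKM, §1.4 and §5.2] also considers *convergent* complexes, whose terms need not be locally finite. These are the bounded above complexes whose total space has finitely many $\mathfrak h$-weights, is finite-dimensional in each $(z,\xi)$-bidegree, and has both degrees bounded below.

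Their graded duals form a class $\mathcal C$ of bounded below complexes of modules in our sense. Duality exchanges $L$ with $R$ and $T$ with $T'$, and it inverts $X^\mu$ and $\langle1\rangle$. It therefore preserves the list of relations. It remains to check that our constructions can be made inside $\mathcal C$.

The functor $O$ preserves $\mathcal C$. So does $\Gamma$, since it is left exact, commutes with degree shifts and unions, and each $\Gamma\Bbbk_\lambda$ is finite-dimensional. Only the resolution $K$ leaves $\mathcal C$. Replace it by
$$K_r=\bigl[\,\Bbbk[x]_{\le r}\to\Bbbk[x]_{\le r}/\Bbbk\,\bigr]\subset K.$$
Each term of $K_r$ is a $G$-module twisted by a character $\nu$ with $\langle\nu,\alpha^\vee\rangle\le-r$. So the required vanishing of $H^1$ holds once $r$ is large compared with the $\mathfrak h$-weights present. For a composition of functors, choose the values of $r$ successively.

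The sequences (3.2) and (3.3) and the maps (4.1) now stay in $\mathcal C$. They are compatible with increasing $r$, and the functors $H^p\Phi$ are unchanged. They therefore give the same adjunctions, triangles and isomorphisms on the localization of $\mathcal C$.

Finally, on modules with a fixed finite set of $\mathfrak h$-weights, $T_i$ changes degrees by a bounded amount. Each coefficient in part 5 can thus be computed on a finite-dimensional truncation. This completes the proof of the theorem. ∎

## 8. Complement: Macdonald complexes

This section is not needed for the theorem. It shows that the argument of §6 also produces the eigenobjects of [KKM, Theorem C], without a fixed point construction. We work in the affine case, in the category dual to $\mathsf D^+$, with the functors transported by duality.

For a dominant coweight $\mu$, let $\tau_\mu$ be the translation $\nu\mapsto\nu-\langle\nu,\mu\rangle\delta$. Choose a reduced expression $\tau_\mu=\pi s_{i_1}\cdots s_{i_l}$ and put $Y^\mu=\pi T_{i_1}\cdots T_{i_l}$. Fix a dominant $\lambda\in P$, and let $W_0$ be the finite Weyl group. Let $\Sigma\subset\Lambda$ consist of the weights whose $\mathfrak h$-part lies in $(\lambda+Q)\cap(\operatorname{conv}(W_0\lambda)\smallsetminus W_0\lambda)$.

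**Proposition.** *There is a complex $\mathbb E_\lambda$ in degrees $\le0$, with convergent cohomology, and a map $\mathbb E_\lambda\to\Bbbk_\lambda$ with cone in $\mathsf D_\Sigma$, such that for every dominant coweight $\mu$*
$$Y^\mu\mathbb E_\lambda\cong\mathbf q^{-\langle\lambda,\mu\rangle}\mathbb E_\lambda\langle d\rangle,\qquad d=\sum_{\gamma}\langle\gamma,\mu\rangle .$$
*The sum is over the positive roots $\gamma$ of $\mathfrak g$ orthogonal to $\lambda$.*

*Proof.* Put $\mathbb E^0=U(\mathfrak b[\xi])\otimes_{U(\mathfrak h)}\Bbbk_\lambda$, mapping onto $\Bbbk_\lambda$. Given the map out of $\mathbb E^{-n}$, take the submodule of its kernel generated by the weight spaces outside $\Sigma$. Let $\mathbb E^{-n-1}$ be the minimal graded projective cover of that submodule.

Measure height from $\lambda$, giving $\xi$ and each simple root height one. By minimality, $\mathbb E^{-n}$ lives in heights at least $n$. So the total complex is finite-dimensional in each height. By construction the cone of $\mathbb E_\lambda\to\Bbbk_\lambda$ lies in $\mathsf D_\Sigma$, and hence the cohomology is convergent.

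The terms are projectives generated in weights outside $\Sigma$, so $\mathbb E_\lambda\in{}^\perp\mathsf D_\Sigma$. Thus $\mathbb E_\lambda$ approximates $\Bbbk_\lambda$. All $T_k^{\pm1}$ and $\pi^{\pm1}$ preserve $\mathsf D_\Sigma$, so $(*)$ applies to every $k\in I$.

The inversions of $\tau_\mu$ are the roots $\gamma+n\delta$ with $\gamma>0$ and $0\le n<\langle\gamma,\mu\rangle$. Their coroots pair nonnegatively with $\lambda$, and exactly $d$ of them pair to zero. Both sides of the formula therefore approximate $\Bbbk_{\tau_\mu\lambda}\langle d\rangle$. ∎

By part 5, $\chi(\mathbb E_\lambda)$ is a joint eigenfunction of the Cherednik operators with leading term $e^\lambda$. So it is the nonsymmetric Macdonald polynomial $E_\lambda$ [Ma, §5.2]. The shift $\langle d\rangle$ is trivial for regular $\lambda$. It is omitted in [KKM, Theorem C], but it is needed in general, as $\lambda=0$ and Lemma 2(c) show.
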